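\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{hy}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Weight modules for vertex algebras and changes of the conformal vector}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
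\end{center}

\begin{abstract}
Let $V$ be a conformal vertex superalgebra which is strongly generated by finitely many vectors of positive weight. We consider weight modules for $V$ with finite-dimensional weight spaces. We prove that each irreducible one has positive energy for a suitable conformal vector, so that it is a spectral flow of a possibly twisted relaxed highest weight module. For $W$-algebras of type $A$ no twist is needed, and all these modules come from Huang's algebra $\widetilde A(V)$. We also prove that if $V$ is quasi-lisse, then every finitely generated weight module with finite-dimensional weight spaces has finite length.
\end{abstract}

\section{Introduction}

This paper answers two basic questions on weight modules for vertex algebras. One is whether Zhu's theory, which on its face concerns only modules of positive energy, accounts for all irreducible weight modules with finite-dimensional weight spaces. The other is whether finitely generated modules of this kind have finite length.

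Zhu's algebra $A(V)$ (see \cite{zhu}) classifies the irreducible modules whose conformal weights are bounded below. For the $\beta\gamma$ system, for affine vertex algebras at admissible levels, and for many $W$-algebras, there are too few such modules: fusion and modular transformations lead to modules whose conformal weights are not bounded below. The customary procedure in logarithmic conformal field theory (see \cite{cr}, \cite{kr}) is to determine from $A(V)$ the irreducible weight modules of positive energy, called relaxed highest weight modules, and then to add their images under spectral flow. It is a separate problem to show that nothing has been missed, and another to show that the resulting category has composition series.

These problems have been solved in special cases. For affine Lie algebras at nonzero level, the irreducible modules were classified by Futorny and Tsylke \cite{ft}, following the work of Fernando \cite{fe} on finite-dimensional Lie algebras (cf.\ \cite{dg}, \cite{ef}). For the Bershadsky--Polyakov algebras they were classified by Adamovi\'c, Kawasetsu and Ridout \cite{akr}. Arakawa, Creutzig and Kawasetsu \cite{ack} studied the category of weight modules for affine vertex algebras and determined it for $\mathfrak{sl}_2$ at admissible levels. The Lie-theoretic arguments use the fact that real root vectors are ad-nilpotent. This is not available for the modes of a general vertex algebra, whose commutators are nonlinear, and we know of no earlier answer to either question for general $W$-algebras.

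In \cite{li-phi}, Li showed that Zhu's algebra does not depend on the conformal vector. For every conformal vector with integer weights, even one whose weights are unbounded below, it is isomorphic to the algebra $\widetilde A(V)$ of Huang \cite{huang}, which is defined with no grading at all. Li deduced that rationality and regularity are unaffected by a change of the conformal vector (see \cite{dlm}, \cite{dm}, \cite{sy} for other uses of such changes). On the other hand, whether a given module has positive energy does depend on the conformal vector. We exploit this difference: we fix the module and look for the conformal vector.

We now describe the results more precisely. Let $V$ be strongly generated by finitely many vectors of positive rational conformal weight, which are weight vectors for a space $\h$ of commuting currents (see Hypothesis \ref{hyp}). All affine vertex superalgebras and $W$-superalgebras at noncritical levels, and all their quotients, are of this form. Each $\lambda\in\h$ gives a conformal vector $\omega_\lambda=\omega-L(-1)\lambda$. For a weight module $W$, let $P(W)$ be the set of real $\lambda$ for which the $\omega_\lambda$-weights of $W$ are bounded below.

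Suppose that $W$ is irreducible and has one nonzero finite-dimensional weight space. We prove that all its weight spaces are finite-dimensional and that $P(W)$ is a nonempty rational polyhedron (Theorem \ref{tmain}). Consequently, every such module arises, up to spectral flow, from one of finitely many Zhu algebras (Theorem \ref{tclass}). For the $W$-algebras of $\mathfrak{sl}(m|n)$ with $m\ne n$, for every nilpotent element and every noncritical level, the single algebra $\widetilde A(V)$ suffices, and the customary procedure is complete (Corollary \ref{ctypeA}). In other types twisted modules can be unavoidable. Finally, if $V$ is quasi-lisse in the sense of \cite{ak}, we prove that every finitely generated weight module with finite-dimensional weight spaces has finite length (Theorem \ref{tlength}). We do not classify the modules for the Zhu algebras themselves.

Our substitute for ad-nilpotence is Lemma \ref{ldich}: on an irreducible module, an even mode either is injective or is nilpotent on the associated graded module. This is an analogue of Fernando's dichotomy, and its proof is an elementary form of algebraic microlocalization (cf.\ \cite{gi}). For the finite length theorem we use several conformal vectors at once. Each of them confines the weights of the top level of an irreducible module to finitely many hyperplanes, and together they give a finite set of weights which meets every irreducible subquotient.

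Section 2 determines the set $P(W)$. Section 3 derives the classification in terms of associative algebras, and Section 4 treats quasi-lisse vertex algebras.

\section{Weight modules and the conformal vectors $\omega_\lambda$}

In this section we fix the setting, introduce a filtration on modules, and prove that an irreducible weight module with a finite-dimensional weight space has positive energy for some conformal vector.

We work over $\C$ and write $Y(v,x)=\sum_m v_mx^{-m-1}$. A module means a $\Z_2$-graded module for $V$ as a vertex superalgebra, with no further grading assumed. Submodules are $\Z_2$-graded, and weight vectors are taken to be even or odd. The following is in force throughout.

\begin{hy}\label{hyp}
$V$ is a vertex superalgebra with a conformal vector $\omega$, and $\h$ is a space of even vectors of conformal weight $1$ such that $h_0h'=0$ for $h,h'\in\h$. A rational form $\h_\Q$ of $\h$ is given. There are vectors $a^1,\dots,a^r$, each even or odd, with
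$$L(0)a^i=d_ia^i,\qquad h_0a^i=\alpha_i(h)a^i\quad(h\in\h),$$
where $d_i\in\Q_{>0}$ and $\alpha_i(\h_\Q)\subset\Q$, such that $V$ is spanned by the vectors $a^{i_1}_{-n_1}\cdots a^{i_k}_{-n_k}\mathbf 1$ with $k\ge0$ and $n_j\ge1$.
\end{hy}

We write $\wt v$ for the $L(0)$-weight of $v$ and set $\h_\R=\R\otimes_\Q\h_\Q$. The weights of $V$ are nonnegative, and the weight zero space is $\C\mathbf 1$. For $\lambda\in\h$, the vector $\omega_\lambda=\omega-L(-1)\lambda$ is again a conformal vector (cf.\ \cite{dm}), with modes
$$L_\lambda(n)=L(n)+(n+1)\lambda_n .$$
We write $\wt_\lambda v$ for the $L_\lambda(0)$-weight of $v$.

\begin{de}
Let $W$ be a $V$-module. For an affine function $\sigma:\h\to\C$, let $W_\sigma$ consist of the vectors killed by a power of $L_\lambda(0)-\sigma(\lambda)$ for each $\lambda\in\h$. We call $\sigma$ a \emph{weight} of $W$ if $W_\sigma\ne0$. We call $W$ a \emph{weight module} if $W=\bigoplus_\sigma W_\sigma$, and a \emph{Harish-Chandra module} if moreover all $W_\sigma$ are finite-dimensional. For a weight module, set
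$$P(W)=\{\lambda\in\h_\R\mid \operatorname{Re}\sigma(\lambda)\text{ is bounded below as $\sigma$ runs over the weights of }W\}.$$
\end{de}

Thus the $W_\sigma$ are the joint generalized eigenspaces of $L(0)$ and the operators $h_0$. On an irreducible weight module these operators are diagonalizable, since their joint eigenvectors span a nonzero submodule.

Let $\delta$ be the constant function $1$. The mode $a^i_m$ maps $W_\sigma$ to $W_{\sigma+\beta_{i,m}}$, where
\begin{equation}
\beta_{i,m}(\lambda)=\alpha_i(\lambda)+d_i-m-1 .
\end{equation}
We call the functions $\beta_{i,m}$ \emph{roots}.

We shall use Farkas' lemma and its standard consequences (see \cite{sch}, Chapters 7 and 8). Let $\Phi$ be a finite set of roots and let $P=\{\lambda\in\h_\R\mid\beta(\lambda)\ge0\text{ for }\beta\in\Phi\}$.
\begin{itemize}
\item[(F1)] If $P$ is empty, then $\sum_{\beta\in\Phi}k_\beta\beta=-k\delta$ for some $k_\beta\in\N$ and some integer $k\ge1$.
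\item[(F2)] If $P$ is nonempty, then it contains a point of $\h_\Q$, and its affine hull is cut out by the elements of $\Phi$ which vanish on $P$. A rational affine function which is nonnegative on $P$ is a nonnegative rational combination of $\delta$ and the elements of $\Phi$.
\end{itemize}

\begin{lem}\label{ldescent}
Let $W$ be a weight module and suppose that $\dim W_\sigma<\infty$. Then $W_{\sigma-j\delta}=0$ for all sufficiently large integers $j$.
\end{lem}

\begin{proof}
Choose $N\ge0$ such that $L(m)W_\sigma=0$ for $m\ge N$. Let $j\in\N$ with $j\ne\sigma(0)$, and suppose that $0\ne w\in W_{\sigma-j\delta}$. Then $L(0)w\ne0$, so there is a largest integer $\nu\ge0$ with $L(\nu)w\ne0$. From
$$L(m+1)L(-1)w=L(-1)L(m+1)w+(m+2)L(m)w$$
we see that the corresponding integer for $L(-1)w$ is $\nu+1$. By induction, $L(\nu+j)L(-1)^jw\ne0$. Since $L(-1)^jw\in W_\sigma$, we get $j<N$.
\end{proof}

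Next we filter modules in the usual way (cf.\ \cite{li-poisson}). Let $W$ be a weight module generated by a finite-dimensional space $U$ which is spanned by weight vectors. For $p\in\Q$, let $\E_p\subset\End W$ be the span of the products $v^1_{m_1}\cdots v^k_{m_k}$ with $\sum_j\wt v^j\le p$. The commutator formula gives
\begin{equation}\label{efilt}
\E_p\E_q\subset\E_{p+q},\qquad[\E_p,\E_q]\subset\E_{p+q-1},
\end{equation}
where the bracket is the supercommutator. Set $G_pW=\E_pU$. For $w\ne0$ let $\deg w$ be the least $p$ with $w\in G_pW$, and set $\deg0=-\infty$. Put
$$\gr W=\bigoplus_pG_pW/G_{<p}W.$$
The filtration is exhaustive, its jumps form a discrete set of nonnegative numbers, and each $G_pW$ is spanned by weight vectors. Hence $\gr W$ inherits a grading by weights, with the same multiplicities as $W$.

\begin{lem}\label{lgr}
The modes $a^i_m$ induce supercommuting operators $x_{i,m}$ of degree $d_i$ on $\gr W$, and $\gr W$ is spanned by monomials in these operators applied to $U$. If $a^i_mU=0$, then $x_{i,m}=0$.
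\end{lem}

\begin{proof}
The operators supercommute by (\ref{efilt}). A vector of conformal weight $d$ is a combination of vectors $a^{i_1}_{-n_1}\cdots a^{i_k}_{-n_k}\mathbf 1$ with $\sum_jd_{i_j}\le d$. By the iterate formula, a mode of such a vector sends any $w\in W$ to a finite combination of products of modes of $a^{i_1},\dots,a^{i_k}$, in some order, applied to $w$. So $G_pW$ is spanned by the vectors $a^{i_1}_{m_1}\cdots a^{i_k}_{m_k}u$ with $u\in U$ and $\sum_jd_{i_j}\le p$. This gives the second assertion, and the third follows from the first two.
\end{proof}

In particular there is an $N$ such that $x_{i,m}=0$ for $m\ge N$, and the odd $x_{i,m}$ have square zero. The next lemma is the key step.

\begin{lem}\label{ldich}
Let $W$ be an irreducible weight module, filtered by means of $U=\C w_0$ for a nonzero weight vector $w_0$. Let $X\in\E_e$ be even, with $e>0$. Suppose that the operator of degree $e$ induced by $X$ on $\gr W$ is not nilpotent. Then for every nonzero $w\in W$ there is a constant $C$ such that
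$$\deg X^kw\ge ke-C\qquad\text{for all }k\in\N .$$
In particular, $X$ is injective and preserves no nonzero finite-dimensional subspace.
\end{lem}

\begin{proof}
Set $\gamma_k(w)=ke-\deg X^kw\in\Q\cup\{+\infty\}$. This is a nondecreasing function of $k$. Let $W'$ be the set of $w$ with $\gamma_k(w)\to+\infty$. It is a $\Z_2$-graded subspace, and we must show that it is zero.

Let $w\in W'$ and $Z\in\E_q$. We have
$$X^kZw=\sum_{j=0}^k\binom kj\big((\operatorname{ad}X)^jZ\big)X^{k-j}w,$$
and $(\operatorname{ad}X)^jZ\in\E_{q+je-j}$ by (\ref{efilt}). Therefore
$$\gamma_k(Zw)\ge\min_{0\le j\le k}\big(j+\gamma_{k-j}(w)\big)-q .$$
The right-hand side tends to $+\infty$, because $\gamma_l(w)$ is bounded below and tends to $+\infty$ with $l$. Thus $W'$ is a submodule.

The operator induced by $X$ commutes with all $x_{i,m}$, and $w_0$ generates $\gr W$. As this operator is not nilpotent, none of its powers kills $w_0$ in $\gr W$. So $\gamma_k(w_0)=0$ for all $k$, and $w_0\notin W'$. By irreducibility, $W'=0$.
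\end{proof}

We now come to the first main result.

\begin{thm}\label{tmain}
Let $W$ be an irreducible weight module which has a nonzero finite-dimensional weight space. Then $W$ is a Harish-Chandra module and $P(W)$ is nonempty. Furthermore,
\begin{equation}\label{ePW}
P(W)=\{\lambda\in\h_\R\mid\beta(\lambda)\ge0\text{ for all }\beta\in\Phi(W)\},
\end{equation}
where $\Phi(W)$ is a finite set of roots $\beta_{i,m}$ for which $a^i_m$ is injective on $W$.
\end{thm}

\begin{proof}
Let $0<\dim W_{\sigma_0}<\infty$. Filter $W$ by means of a nonzero vector $w_0\in W_{\sigma_0}$, and choose $N$ such that $x_{i,m}=0$ for $m\ge N$. Call the pair $(i,m)$ \emph{free} if $x_{i,m}$ is not nilpotent. In that case $a^i$ is even, and $a^i_m$ is injective by Lemma \ref{ldich}. For each $i$ which occurs in a free pair, let $m_i$ be the largest $m$ such that $(i,m)$ is free. Let $\Phi(W)$ consist of the roots $\beta_{i,m_i}$, and let $P$ be the right-hand side of (\ref{ePW}).

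\medskip\noindent{\bf Claim 1:} $P$ is nonempty.

Otherwise, by (F1), some product of the modes $a^i_{m_i}$ has weight $-k\delta$ with $k\ge1$. This product is injective, so $W_{\sigma_0-jk\delta}\ne0$ for all $j\in\N$. This contradicts Lemma \ref{ldescent}.

\medskip\noindent{\bf Claim 2:} $P=P(W)$.

For $\beta\in\Phi(W)$, all $\sigma_0+k\beta$ with $k\in\N$ are weights. Hence $P(W)\subset P$. Conversely, let $\lambda\in P$. There are only finitely many pairs $(i,m)$ with $m<N$ and $\beta_{i,m}(\lambda)<0$. None of them is free, since a free pair satisfies $\beta_{i,m}(\lambda)\ge\beta_{i,m_i}(\lambda)\ge0$. So the corresponding $x_{i,m}$ occur with bounded exponents in the monomials which do not kill $w_0$. Thus there is a constant $C$ such that, in every such monomial, the factors with $\beta_{i,m}(\lambda)<0$ contribute at least $-C$ to the value of the weight at $\lambda$. By Lemma \ref{lgr}, $\lambda\in P(W)$.

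\medskip\noindent{\bf Claim 3:} Every weight space is finite-dimensional.

Suppose that $\dim W_\sigma=\infty$. Then infinitely many monomials of weight $\sigma-\sigma_0$ do not kill $w_0$. Fix $\lambda\in P$ and $C$ as above. Each factor $x_{i,m}$ of such a monomial satisfies $m<N$ and $\beta_{i,m}(\lambda)\le(\sigma-\sigma_0)(\lambda)+C$, so only finitely many variables occur. We can therefore choose a sequence $y_1,y_2,\dots$ of distinct monomials of this kind in which the exponent of each variable is either constant or strictly increasing.

The variables with increasing exponent are even. Hence $y=y_2/y_1$ is a nonconstant monomial of weight zero in even variables. Every power of $y$ divides some $y_k$, so $y$ is not nilpotent. The corresponding product of modes preserves $W_{\sigma_0}$, which contradicts Lemma \ref{ldich}.
\end{proof}

For each irreducible Harish-Chandra module $W$ we fix a set $\Phi(W)$ as in the theorem. Let $\Gamma(W)$ be the group generated by those roots in $\Phi(W)$ which vanish on $P(W)$.

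\begin{prop}\label{pperiod}
We have $\dim W_{\sigma+\gamma}=\dim W_\sigma$ for all $\sigma$ and all $\gamma\in\Gamma(W)$.
\end{prop}

\begin{proof}
Let $\beta\in\Phi(W)$ vanish on $P(W)$. By (F2), $-\beta$ is a nonnegative rational combination of $\delta$ and the elements of $\Phi(W)$. Evaluation at a point of $P(W)$ shows that $\delta$ does not occur. After clearing denominators, we get $\beta+\beta'=0$, where $\beta'$ is a sum of elements of $\Phi(W)$. Injectivity of the modes gives $\dim W_\sigma\le\dim W_{\sigma+\beta}\le\dim W_{\sigma+\beta+\beta'}=\dim W_\sigma$.
\end{proof}

\begin{rem}
The finiteness assumption in Theorem \ref{tmain} is needed. Let $V$ be the $\beta\gamma$ system, with generators $a^\pm$ of weight $\frac12$ and $\h=\C a^+_{-1}a^-$. The pairs $(a^+_m,a^-_{-m-1})$ generate commuting Weyl algebras, and $V$ is a tensor product of polynomial modules for them. Replace the factors for $m=0,1$ by $t^{1/2}\C[t,t^{-1}]$. The result is an irreducible weight module $W$ on which $a^+_1a^-_{-1}$ is injective. This operator has weight $-\delta$, so $P(W)$ is empty.
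\end{rem}

\section{Constructing irreducible weight modules from $\widetilde A(V)$-modules}

In this section we combine Theorem \ref{tmain} with Zhu's theory for the conformal vectors $\omega_\lambda$, and we apply the result to $W$-algebras.

For a module $W$ and $\lambda\in\h_\R$, set
$$\Omega_\lambda(W)=\{w\in W\mid a^i_mw=0\text{ whenever }\beta_{i,m}(\lambda)<0\}.$$
We say that two points of $\h_\R$ lie in the same \emph{facet} if every root has the same sign (positive, negative or zero) at both. A facet is given by requiring each $d_i+\alpha_i(\lambda)$ either to equal a given integer or to lie strictly between two given consecutive integers. So a facet is open in its affine hull and its rational points are dense in it. A bounded set meets only finitely many facets. Clearly $\Omega_\lambda(W)$ depends only on the facet of $\lambda$, and the set (\ref{ePW}) is a union of facets.

\begin{lem}\label{ltop}
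Let $W$ be an irreducible Harish-Chandra module and let $\lambda\in P(W)\cap\h_\Q$. Then $L_\lambda(0)$ has a lowest eigenvalue on $W$, and the corresponding eigenspace is $\Omega_\lambda(W)$.
\end{lem}

\begin{proof}
The differences of the eigenvalues are rational numbers with a common denominator, so there is a lowest eigenvalue. Its eigenspace lies in $\Omega_\lambda(W)$. Conversely, $\Omega_\lambda(W)$ is spanned by weight vectors. Filter $W$ by means of one of them, say $w$. By Lemma \ref{lgr}, $x_{i,m}=0$ whenever $\beta_{i,m}(\lambda)<0$, so the eigenvalue of $w$ is the lowest one.
\end{proof}

We recall Zhu's correspondence in the form proved in \cite{dlm} and, for superalgebras, in \cite{dk}, Section 2. Let $\lambda\in\h_\Q$, and let $V^\lambda$ be the span of the vectors of integer $\omega_\lambda$-weight. Call a module \emph{$\omega_\lambda$-admissible} if it has a grading $W=\bigoplus_{s\ge0}W(s)$ such that $v_mW(s)\subset W(s+\wt_\lambda v-m-1)$. There is an associative superalgebra $A(V,\omega_\lambda)$, a quotient space of $V^\lambda$, which acts on $W(0)$ by
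$$o_\lambda(v)=v_{\wt_\lambda v-1}.$$
The map $W\mapsto W(0)$ is a bijection between the isomorphism classes of irreducible $\omega_\lambda$-admissible modules with $W(0)\ne0$ and those of irreducible $A(V,\omega_\lambda)$-modules. We denote its inverse by $U\mapsto M_\lambda(U)$.

Set
$$\mathcal L=\{\lambda\in\h_\Q\mid d_i+\alpha_i(\lambda)\in\Z\text{ for all }i\},\qquad
Q^*=\{\xi\in\h_\Q\mid\alpha_i(\xi)\in\Z\text{ for all }i\}.$$
Thus $\lambda\in\mathcal L$ means that $\omega_\lambda$ has integer weights, and $\mathcal L$ is either empty or a coset of $Q^*$.

Huang's algebra $\widetilde A(V)$ is the quotient of $V$ by the span of the vectors $\Res_x e^x(e^x-1)^{-2}Y(u,x)v$, with the product $\Res_xe^x(e^x-1)^{-1}Y(u,x)v$. The following is due to Li \cite{li-phi} when $V$ is a vertex operator algebra, and his proof applies to our setting.

\begin{prop}\label{pli}
For every $\lambda\in\mathcal L$ there is an isomorphism $\widetilde A(V)\to A(V,\omega_\lambda)$ which sends the class of each $h\in\h$ to the class of $h$ plus a scalar.
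\end{prop}

\begin{proof}
Set $Y[u,x]=Y(e^{xL_\lambda(0)}u,e^x-1)$. The substitution $z=e^x-1$ gives
$$\Res_z\frac{(1+z)^{\wt_\lambda u}}{z^k}Y(u,z)v=\Res_x\frac{e^x}{(e^x-1)^k}Y[u,x]v\qquad(k=1,2).$$
The left-hand sides define the product and the relations of $A(V,\omega_\lambda)$. So this algebra is Huang's algebra for $Y[\cdot,x]$. By the change of variable formula of Zhu and Huang (see \cite{zhu}, \cite{huang}), there are universal constants $c_n$ such that $R=\exp(\sum_{n\ge1}c_nL_\lambda(n))$ satisfies $RY(u,x)R^{-1}=Y[Ru,x]$. That formula is a consequence of the commutation relations between the $L_\lambda(n)$ and the vertex operators. Here $R$ is well defined and invertible, because $L_\lambda(n)$ lowers the $L(0)$-weight by $n$. Thus $R$ induces the isomorphism, and $Rh\in h+\C\mathbf 1$.
\end{proof}

We also recall spectral flow (see \cite{li-delta}). For $\xi\in Q^*$, put
$$\Delta(\xi,x)=x^{\xi_0}\exp\Big(\sum_{n\ge1}\frac{\xi_n}{-n}(-x)^{-n}\Big).$$
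If $(W,Y_W)$ is a module, then so is $W^{(\xi)}=(W,Y_W(\Delta(\xi,x)\cdot,x))$, and the flow by $-\xi$ is the inverse operation. On $W^{(\xi)}$, the operators $L(0)$ and $h_0$ act as $L(0)+\xi_0$ and $h_0$, up to additive constants. Hence
\begin{equation}\label{eflow}
P(W^{(\xi)})=P(W)-\xi .
\end{equation}
For general $\xi\in\h_\Q$ the same formula gives a module twisted by an inner automorphism of finite order (cf.\ \cite{dm}). So Theorem \ref{tmain} says that every irreducible Harish-Chandra module is a spectral flow of a possibly twisted module of positive energy.

We call $\lambda\in\h_\Q$ a \emph{vertex} if the $\alpha_i$ with $d_i+\alpha_i(\lambda)\in\Z$ have the same linear span as all the $\alpha_i$. We call $V$ \emph{unimodular} if $\mathcal L\ne\emptyset$ and every subset of $\{\alpha_1,\dots,\alpha_r\}$ with the same linear span as the whole set generates the same group as the whole set. A module for $A(V,\omega_\lambda)$ or $\widetilde A(V)$ is called Harish-Chandra if $\h$ acts on it diagonalizably with finite-dimensional weight spaces.

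\begin{thm}\label{tclass}
{\rm(1)} The irreducible Harish-Chandra $V$-modules are exactly the modules $M_\lambda(U)$, where $\lambda$ is a vertex and $U$ is an irreducible Harish-Chandra $A(V,\omega_\lambda)$-module. For such a $V$-module $W$, we have $W\simeq M_\lambda(U)$ if and only if $\lambda\in P(W)$ and $U\simeq\Omega_\lambda(W)$.

{\rm(2)} The vertices form finitely many cosets of $Q^*$. Thus, up to spectral flow by $Q^*$, finitely many vertices suffice in {\rm(1)}.

{\rm(3)} If $V$ is unimodular, then the irreducible Harish-Chandra $V$-modules are exactly the modules $M_\lambda(U)$, where $\lambda\in\mathcal L$ and $U$ is an irreducible Harish-Chandra $\widetilde A(V)$-module. For any fixed $\lambda'\in\mathcal L$, each of them is a spectral flow of an untwisted $\omega_{\lambda'}$-admissible module.
\end{thm}

\begin{proof}
(1) Let $U$ be an irreducible Harish-Chandra $A(V,\omega_\lambda)$-module. The operator $L_\lambda(0)$ commutes with the action on $U$ and preserves its finite-dimensional weight spaces, so it acts on $U$ as a scalar $c$. It then acts on $M_\lambda(U)(s)$ as $c+s$. Hence all submodules are graded, $M_\lambda(U)$ is an irreducible weight module, and the weight spaces of $U$ are weight spaces of $M_\lambda(U)$. By Theorem \ref{tmain}, $M_\lambda(U)$ is a Harish-Chandra module. Also $\lambda\in P(M_\lambda(U))$, and $U=\Omega_\lambda(M_\lambda(U))$ by Lemma \ref{ltop}.

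Conversely, let $W$ be an irreducible Harish-Chandra module. For any $\lambda\in P(W)\cap\h_\Q$, Lemma \ref{ltop} gives $W\simeq M_\lambda(\Omega_\lambda(W))$, and the $\h$-weight spaces of $\Omega_\lambda(W)$ are weight spaces of $W$. It remains to find a vertex in $P(W)$.

The set $P(W)\cap\h_\Q$ is nonempty by Theorem \ref{tmain} and (F2). Choose $\lambda$ in it such that $J=\{i\mid d_i+\alpha_i(\lambda)\in\Z\}$ is as large as possible. If $\lambda$ is not a vertex, there is $\xi\in\h_\Q$ with $\alpha_i(\xi)=0$ for $i\in J$ and $\alpha_j(\xi)\ne0$ for some $j$. Let $t>0$ be the least number such that $d_j+\alpha_j(\lambda+t\xi)\in\Z$ for some $j\notin J$. Then $t$ is rational, and a root which is nonnegative at $\lambda$ is still nonnegative at $\lambda+t\xi$. So $\lambda+t\xi\in P(W)$, contrary to the choice of $\lambda$.

(2) Let $J$ index a subset of the $\alpha_i$ with full linear span. The points $\lambda\in\h_\Q$ with $d_i+\alpha_i(\lambda)\in\Z$ for $i\in J$, if there are any, form a coset of $\{\xi\in\h_\Q\mid\alpha_i(\xi)\in\Z\text{ for }i\in J\}$. This group contains $Q^*$ with finite index. There are finitely many $J$, and the last assertion follows from (\ref{eflow}).

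(3) Let $\lambda$ be a vertex and let $\lambda'\in\mathcal L$. Then $\alpha_i(\lambda-\lambda')\in\Z$ for a subset of the $\alpha_i$ with full linear span, hence for all $i$ by unimodularity. So the vertices are exactly the points of $\mathcal L$. Now apply (1), Proposition \ref{pli}, and (\ref{eflow}) with $\xi=\lambda-\lambda'$.
\end{proof}

Let $\g$ be a simple Lie algebra or a basic classical Lie superalgebra, let $f$ be an even nilpotent element, and let $k\ne-h^\vee$. Let $\h$ be a Cartan subalgebra of the even part of the centralizer of an $\mathfrak{sl}_2$-triple through $f$. By \cite{kw}, the $W$-algebra $\mathcal W^k(\g,f)$ with its Dynkin grading is strongly generated by vectors indexed by a basis of $\g^f$. A basis vector in an $\mathfrak{sl}_2$-module of spin $j$ gives a generator of conformal weight $1+j$ with the same $\h$-weight. So Hypothesis \ref{hyp} holds for all quotients of $\mathcal W^k(\g,f)$.

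\begin{coro}\label{ctypeA}
Let $\g=\mathfrak{sl}(m|n)$ with $m>n\ge0$, and let $V$ be a nonzero quotient of $\mathcal W^k(\g,f)$. Then $V$ is unimodular. Hence, for any $\lambda'\in\mathcal L$, every irreducible Harish-Chandra $V$-module is a spectral flow of a relaxed highest weight module for $\omega_{\lambda'}$.
\end{coro}

\begin{proof}
Let $p_1,\dots,p_s$ be the sizes of the Jordan blocks of $f$. Then $\h$ consists of the matrices of supertrace zero which act on the $a$-th block by a scalar $\epsilon_a$, for each $a$. The generators have $\h$-weights $\epsilon_a-\epsilon_b$, and a generator of this weight has conformal weight in $\frac12(p_a-p_b)+\Z$. Since $m\ne n$, there are $\lambda\in\h_\Q$ and $c\in\Q$ with $\epsilon_a(\lambda)=c-\frac12p_a$ for all $a$. Then $\lambda\in\mathcal L$. A set of vectors $\epsilon_a-\epsilon_b$ has full linear span exactly when the corresponding graph on $\{1,\dots,s\}$ is connected, and in that case it generates all $\epsilon_a-\epsilon_b$ over $\Z$.
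\end{proof}

\begin{rem}
In other types the vertices outside $\mathcal L$ may be needed. Let $V$ be the universal affine vertex algebra of $\mathfrak{sp}_4$ at a noncritical level, with roots $\pm\epsilon_1\pm\epsilon_2$ and $\pm2\epsilon_a$. Take $\epsilon_1(\lambda)=\frac12$ and $\epsilon_2(\lambda)=0$. The affine modes of $\omega_\lambda$-degree zero span $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ modulo the center. Let $U$ be a tensor product of two irreducible weight $\mathfrak{sl}_2$-modules with neither highest nor lowest weight. Induce $U$ to the affine algebra, with the modes of negative degree acting on $U$ as zero, and let $W$ be the irreducible quotient. Then $W$ is a Harish-Chandra module, and the weights of $U$ already force $P(W)=\{\lambda\}$. But $\lambda\notin\mathcal L$.
\end{rem}

\section{Finite length of weight modules for quasi-lisse vertex algebras}

In this section we prove that finitely generated Harish-Chandra modules for a quasi-lisse vertex superalgebra have finite length. We first bound the lowest weights for a single conformal vector, and then we let the conformal vector vary.

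Let $C_2(V)$ be the span of the vectors $u_{-2}v$. The even part $R$ of $V/C_2(V)$ is a finitely generated commutative Poisson algebra, with product $u_{-1}v$ and bracket $u_0v$. It does not depend on the conformal vector. One calls $V$ \emph{quasi-lisse} if the variety of $R$ has finitely many symplectic leaves (see \cite{ak}; for recent results on characters see \cite{ael}). Examples are the $\beta\gamma$ systems, and the simple affine vertex algebras of admissible level together with their nonzero Drinfeld--Sokolov reductions (see \cite{ar}).

The next lemma is of a known kind (cf.\ \cite{bg}, and Losev's appendix to \cite{es}). Its proof uses two published facts. If an affine Poisson variety has finitely many leaves, then they are smooth locally closed subvarieties (\cite{bg}, Proposition 3.7). The associated primes of a finitely generated commutative $\C$-algebra are stable under all derivations (see \cite{se}).

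\begin{lem}\label{lpoisson}
Let $S$ be a finitely generated commutative Poisson algebra whose variety has finitely many symplectic leaves.

{\rm(1)} The same is true of every Poisson quotient of $S$, and of $S^K$ for every finite group $K$ of Poisson automorphisms.

{\rm(2)} The Poisson center of $S$ is finite-dimensional.
\end{lem}

\begin{proof}
(1) The variety of a Poisson quotient is a union of leaves. For a leaf $Y$ and a subgroup $H\subset K$, let $Y_H$ be the set of points of $Y$ with stabilizer $H$. It is a smooth variety with tangent spaces $(T_yY)^H$. By the Chinese remainder theorem and averaging, every $H$-invariant covector at $y\in Y_H$ is the differential of an element of $S^K$. So the Hamiltonian vector fields of $S^K$ span $(T_yY)^H$, and each connected component of $Y_H$ maps into a single leaf of the quotient variety. There are finitely many such components in all.

(2) By Noetherian induction we may assume that $S\ne0$ and that the assertion holds for all proper Poisson quotients. Let $\mathfrak p$ be a maximal associated prime of $S$. It is a Poisson ideal, and so is its annihilator $I\ne0$. By maximality, $I$ is a torsion-free $S/\mathfrak p$-module. Since the assertion holds for $S/I$, it suffices to bound the space of Poisson central elements of $I$.

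Let $\mathbb K$ be the fraction field of $S/\mathfrak p$. Its Poisson center is $\C$, because the variety of $\mathfrak p$ has a dense leaf. Suppose that some central elements of $I$ are independent over $\C$ but dependent in $\mathbb K\otimes_{S}I$. Take a shortest relation $z_1=\sum_{j>1}f_jz_j$ among them. Taking brackets with elements of $S$ shows that all $f_j$ are Poisson central, hence constant, which is a contradiction. So the dimension in question is at most the rank of $I$.
\end{proof}

\begin{prop}\label{plowest}
Let $V$ be quasi-lisse and let $\lambda\in\h_\Q$. There is a finite set $E_\lambda\subset\C$ which contains the lowest eigenvalue of $L_\lambda(0)$ on every irreducible Harish-Chandra module $W$ with $\lambda\in P(W)$.
\end{prop}

\begin{proof}
Let $T$ be the direct sum of the spaces $\Omega_\lambda(W)$ over the isomorphism classes of such $W$. By Lemma \ref{ltop}, $T$ is killed by every mode of negative $\omega_\lambda$-degree. Write $o(v)$ for the restriction of $o_\lambda(v)$ to $T$.

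Let $u,v\in V$ be weight vectors with $\wt_\lambda u+\wt_\lambda v\in\Z$, and set $l=\lfloor\wt_\lambda u\rfloor$. The Jacobi identity reads
$$\sum_{j\ge0}\binom lj(u_{n+j}v)_{l+k-j}=\sum_{j\ge0}(-1)^j\binom nj\big(u_{l+n-j}v_{k+j}\pm v_{n+k-j}u_{l+j}\big).$$
Take $k=\wt_\lambda u+\wt_\lambda v-l-n-2$, so that all terms have degree zero. The modes $u_{l+j}$ kill $T$. For $n=-2$ the modes $v_{k+j}$ kill $T$ as well, so
\begin{equation}\label{ez1}
\sum_{j\ge0}\binom lj o(u_{j-2}v)=0 .
\end{equation}
If $u$ and $v$ are even and lie in $V^\lambda$, then the case $n=-1$ and the commutator formula give
\begin{equation}\label{ez2}
o(u)o(v)=\sum_{j\ge0}\binom ljo(u_{j-1}v),\qquad[o(u),o(v)]=\sum_{j\ge0}\binom{l-1}jo(u_jv).
\end{equation}

Let $A$ be the algebra of the operators $o(v)$ with $v\in V^\lambda$ even. We filter it by means of the original conformal vector: $A_p$ is spanned by those $o(v)$ with $\wt v\le p$. By (\ref{ez2}), $\gr A$ is a commutative Poisson algebra with a bracket of degree $-1$. The automorphism $e^{2\pi iL_\lambda(0)}$ of $V$ generates a finite group $K$, whose fixed space is $V^\lambda$. By (\ref{ez1}) and (\ref{ez2}), the map $v\mapsto o(v)$ induces a surjective Poisson homomorphism $R^K\to\gr A$.

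By Lemma \ref{lpoisson}, the Poisson center of $\gr A$ is finite-dimensional. It contains the symbols of all central elements of $A$, so the center of $A$ is finite-dimensional. Hence the central element $o(\omega_\lambda)=L_\lambda(0)|_T$ is annihilated by a nonzero polynomial. We take $E_\lambda$ to be the set of its roots.
\end{proof}

Fix a Euclidean norm on $\h_\R$. The following is a special case of Hoffman's bound \cite{ho}.

\begin{lem}\label{lhoffman}
There is a constant $\kappa$ with the following property. Let $b\ge0$, and let $\Phi$ be a finite set of roots with $\beta(0)\ge-b$ for $\beta\in\Phi$. If the inequalities $\beta(\lambda)\ge0$ for $\beta\in\Phi$ have a common solution, then they have one with $|\lambda|\le\kappa b$.
\end{lem}

\begin{proof}
Identify $\h_\R$ with its dual, and let $\lambda$ be the solution of least norm. Then $\lambda=\sum t_i\alpha_i$ with $t_i\ge0$, where the $\alpha_i$ that occur are linear parts of roots in $\Phi$ vanishing at $\lambda$. In particular $\alpha_i(\lambda)\le b$. By Carath\'eodory's theorem we may take these $\alpha_i$ to be linearly independent. Then $\sum t_i\le\k\kappa|\lambda|$, where $\kappa$ depends only on $\alpha_1,\dots,\alpha_r$. Thus $|\lambda|^2=\sum t_i\alpha_i(\lambda)\le\kappa b|\lambda|$.
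\end{proof}

A finitely generated module need not have positive energy for any single $\omega_\lambda$. However, its irreducible subquotients require only a bounded set of $\lambda$. This does not use the quasi-lisse condition.

\begin{prop}\label{pball}
Let $W$ be a finitely generated Harish-Chandra module. There is a bounded open subset of $\h_\R$ which meets $P(W')$ for every irreducible subquotient $W'$ of $W$.
\end{prop}

\begin{proof}
Assume $W\ne0$, and filter it by means of a generating space $U$. Choose $N\ge0$ such that $x_{i,m}=0$ for $m\ge N$, and discard these variables. The roots of the remaining variables satisfy $\beta(0)\ge-N$. Let $B$ be the closed ball of radius $\kappa N$ about $0$, and let $\mathcal S$ be the finite set of variables whose root is negative somewhere on $B$. For $J\subset\mathcal S$, let $x_J$ be the product of the variables in $J$. Choose $n\ge2$ such that $x_J^n=0$ whenever $x_J$ is nilpotent.

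Let $y$ be a monomial which does not kill $U$, and let $J$ be the set of variables in $\mathcal S$ with exponent at least $n$ in $y$. Then $x_J$ is not nilpotent, so no monomial in the variables of $J$ is nilpotent. On the other hand, a monomial of weight $-k\delta$ with $k\ge1$ an integer is nilpotent, by Lemma \ref{ldescent} applied to the weights of $U$. By (F1) and Lemma \ref{lhoffman}, there is therefore a point $\lambda\in B$ at which the roots of all variables in $J$ are nonnegative. The roots of the variables outside $\mathcal S$ are nonnegative there too, and the variables in $\mathcal S\setminus J$ have exponent less than $n$. It follows that there is a constant $C$ such that
\begin{equation}\label{ebound}
\max_{\lambda\in B}\operatorname{Re}\sigma(\lambda)\ge-C\qquad\text{for every weight $\sigma$ of }W.
\end{equation}

Now let $W'$ be an irreducible subquotient, $\sigma$ a weight of $W'$, and $\beta\in\Phi(W')$. All $\sigma+k\beta$ with $k\in\N$ are weights of $W'$, and hence of $W$. By (\ref{ebound}), $\max_B\beta\ge0$. So $\beta(0)\ge-b$, where $b=\kappa N\max_i|\alpha_i|$. By Theorem \ref{tmain} and Lemma \ref{lhoffman}, $P(W')$ meets the open ball of radius $\kappa b+1$.
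\end{proof}

We can now prove the second main result.

\begin{thm}\label{tlength}
If $V$ is quasi-lisse, then every finitely generated Harish-Chandra $V$-module has finite length.
\end{thm}

\begin{proof}
Let $W$ be such a module. The roots generate a finitely generated group $\Lambda$ of rational affine functions, and the weights of $W$ lie in finitely many cosets of $\Lambda$. Let $B'$ be the set given by Proposition \ref{pball}, and let $\mathcal F$ be the finite set of facets which meet $B'$. For each $F\in\mathcal F$, fix a finite set $Z_F$ of rational points of $F$ with the same affine hull as $F$.

Let $W'$ be an irreducible subquotient of $W$, and let $\mathfrak a$ be the affine hull of $P(W')$. Since $P(W')$ is convex and $B'$ is open, $P(W')\cap B'$ contains a nonempty open subset of $\mathfrak a$. It is covered by facets from $\mathcal F$ contained in $P(W')$. One of these, say $F$, must have affine hull $\mathfrak a$.

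The space $\Omega_\lambda(W')$ is the same for all $\lambda\in F$, and it is nonzero by Lemma \ref{ltop}. Let $\sigma$ be one of its weights. We claim that there are only finitely many possibilities for the coset $\sigma+\Gamma(W')$ as $W'$ varies.

First, there are finitely many possibilities for $F$, and so for $\mathfrak a$. Only finitely many roots vanish on $\mathfrak a$, so there are finitely many possibilities for $\Gamma(W')$. Next, Lemma \ref{ltop} and Proposition \ref{plowest} give
$$\sigma(\lambda)\in E_\lambda\qquad\text{for all }\lambda\in Z_F .$$
As $\sigma$ is affine, this leaves finitely many possibilities for its restriction to $\mathfrak a$. The weights of $W$ with a given restriction lie in finitely many cosets of
$$\Lambda_{\mathfrak a}=\{\gamma\in\Lambda\mid\gamma|_{\mathfrak a}=0\}.$$
Finally, by (F2), $\mathfrak a$ is cut out by the generators of $\Gamma(W')$. So these generators span over $\Q$ all rational affine functions vanishing on $\mathfrak a$, and $\Gamma(W')$ has finite index in $\Lambda_{\mathfrak a}$. This proves the claim.

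Choose a finite set $\Sigma$ containing an element of each of these cosets. By Proposition \ref{pperiod}, every element of $\sigma+\Gamma(W')$ is a weight of $W'$. Thus every irreducible subquotient of $W$ has a weight in $\Sigma$. Every nonzero subquotient has an irreducible subquotient, since a nonzero cyclic module has a maximal proper submodule. As taking weight spaces is exact, the length of $W$ is at most $\sum_{\tau\in\Sigma}\dim W_\tau<\infty$.
\end{proof}

A module of finite length is finitely generated, so we obtain:

\begin{coro}
If $V$ is quasi-lisse, then the finitely generated Harish-Chandra $V$-modules form an abelian category in which every object has finite length. Its simple objects are the modules $M_\lambda(U)$ of Theorem \ref{tclass}.
\end{coro}

\begin{rem}
Theorem \ref{tlength} fails without the quasi-lisse condition. For the Virasoro vertex algebra of central charge $1$, with $\h=0$, the Verma module of lowest weight $0$ is a cyclic Harish-Chandra module of infinite length.
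\end{rem}

\begin{thebibliography}{99}
\bibitem{akr} D. Adamovi\'c, K. Kawasetsu and D. Ridout, Weight module classifications for Bershadsky--Polyakov algebras, {\em Commun. Contemp. Math.} {\bf 26} (2024).
\bibitem{ar} T. Arakawa, Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras, {\em Int. Math. Res. Not.} (2015), 11605--11666.
\bibitem{ack} T. Arakawa, T. Creutzig and K. Kawasetsu, Weight representations of affine Kac--Moody algebras and small quantum groups, arXiv:2311.10233.
\bibitem{ael} T. Arakawa, J. van Ekeren and Hao Li, Modular invariance of characters of quasi-lisse vertex algebras, arXiv:2605.29921.
\bibitem{ak} T. Arakawa and K. Kawasetsu, Quasi-lisse vertex algebras and modular linear differential equations, arXiv:1610.05865.
\bibitem{bg} K. A. Brown and I. Gordon, Poisson orders, symplectic reflection algebras and representation theory, {\em J. Reine Angew. Math.} {\bf 559} (2003), 193--216.
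\bibitem{cr} T. Creutzig and D. Ridout, Logarithmic conformal field theory: beyond an introduction, {\em J. Phys. A} {\bf 46} (2013), 494006.
\bibitem{dk} A. De Sole and V. G. Kac, Finite vs affine $W$-algebras, {\em Jpn. J. Math.} {\bf 1} (2006), 137--261.
\bibitem{dg} I. Dimitrov and D. Grantcharov, Classification of simple weight modules over affine Lie algebras, arXiv:0910.0688.
\bibitem{dlm} C. Dong, H.-S. Li and G. Mason, Vertex operator algebras associated to admissible representations of $\widehat{sl}_2$, {\em Commun. Math. Phys.} {\bf 184} (1997), 65--93.
\bibitem{dm} C. Dong and G. Mason, Shifted vertex operator algebras, arXiv:math/0411526.
\bibitem{ef} S. Eswara Rao and V. Futorny, Integrable modules for affine Lie superalgebras, {\em Trans. Amer. Math. Soc.} {\bf 361} (2009), 5435--5455.
\bibitem{es} P. Etingof and T. Schedler, Poisson traces and $D$-modules on Poisson varieties, with an appendix by I. Losev, {\em Geom. Funct. Anal.} {\bf 20} (2010), 958--987.
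\bibitem{fe} S. L. Fernando, Lie algebra modules with finite-dimensional weight spaces I, {\em Trans. Amer. Math. Soc.} {\bf 322} (1990), 757--781.
\bibitem{ft} V. Futorny and A. Tsylke, Classification of irreducible nonzero level modules with finite-dimensional weight spaces for affine Lie algebras, {\em J. Algebra} {\bf 238} (2001), 426--441.
\bibitem{gi} V. Ginsburg, Characteristic varieties and vanishing cycles, {\em Invent. Math.} {\bf 84} (1986), 327--402.
\bibitem{ho} A. J. Hoffman, On approximate solutions of systems of linear inequalities, {\em J. Res. Nat. Bur. Standards} {\bf 49} (1952), 263--265.
\bibitem{huang} Y.-Z. Huang, Differential equations, duality and modular invariance, {\em Commun. Contemp. Math.} {\bf 7} (2005), 649--706.
\bibitem{kw} V. G. Kac and M. Wakimoto, Quantum reduction and representation theory of superconformal algebras, {\em Adv. Math.} {\bf 185} (2004), 400--458.
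\bibitem{kr} K. Kawasetsu and D. Ridout, Relaxed highest-weight modules II: classifications for affine vertex algebras, {\em Commun. Contemp. Math.} {\bf 24} (2022).
\bibitem{li-delta} H.-S. Li, The physics superselection principle in vertex operator algebra theory, {\em J. Algebra} {\bf 196} (1997), 436--457.
\bibitem{li-poisson} H.-S. Li, Vertex algebras and vertex Poisson algebras, {\em Commun. Contemp. Math.} {\bf 6} (2004), 61--110.
\bibitem{li-phi} H.-S. Li, $\phi$-coordinated modules for quantum vertex algebras and associative algebras, arXiv preprint, July 2016.
\bibitem{sch} A. Schrijver, {\em Theory of Linear and Integer Programming}, Wiley, 1986.
\bibitem{se} A. Seidenberg, Differential ideals in rings of finitely generated type, {\em Amer. J. Math.} {\bf 89} (1967), 22--42.
\bibitem{sy} J. Sun and R. Yang, Regularity of vertex operator algebras and their fixed-point subalgebras, arXiv:2612.16197.
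\bibitem{zhu} Y. Zhu, Modular invariance of characters of vertex operator algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.
\end{thebibliography}

\end{document}
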